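\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\BiCay}{\operatorname{BiCay}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Normal edge-transitive bi-Cayley graphs]{Normal edge-transitive bi-Cayley graphs: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bi-Cayley graph over a group $H$ is \emph{normal edge-transitive} when the automorphisms that normalise $H$ have a single orbit on edges. Conder, Zhou, Feng and Zhang determined when this normaliser is transitive on $2$-arcs, ruled out transitivity on $3$-arcs, and showed that infinitely many normal edge-transitive bi-Cayley graphs are arc-transitive, infinitely many are half-arc-transitive, and infinitely many are semisymmetric. We give short proofs of these results from the definitions. The three types are realised by one graph over a generalised dihedral group and two of its induced subgraphs, and are told apart by counting common neighbours.
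\end{abstract}

\maketitle

\section{Introduction}

This paper gives elementary proofs of the two general theorems on normal edge-transitive bi-Cayley graphs due to Conder, Zhou, Feng and Zhang \cite[Theorems 1.1 and 1.2]{CZFZ}. We start with the notation and some background.

Let $R$, $L$ and $S$ be subsets of a finite group $H$, where $R$ and $L$ are inverse-closed, have equal size and do not contain $1$. The \emph{bi-Cayley graph} $\G=\BiCay(H,R,L,S)$ has vertices $h_0$ and $h_1$ for $h\in H$, and edges $\{h_0,(rh)_0\}$, $\{h_1,(\ell h)_1\}$ and $\{h_0,(sh)_1\}$ for $r\in R$, $\ell\in L$ and $s\in S$. We regard $H$ as a subgroup of $\Aut(\G)$, acting by $(h_i)^g=(hg)_i$, and throughout we write
\[
X=N_{\Aut(\G)}(H).
\]
If $X$ is transitive on edges, then $\G$ is called \emph{normal edge-transitive}. Since $X$ permutes the two orbits of $H$, it cannot take an edge inside an orbit to an edge between the orbits. So for connected graphs, only the case $R=L=\emptyset$ arises.

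The first theorem was prompted by questions of Li \cite{Li} on bi-normal Cayley graphs.

\begin{theorem}\label{two-arc}
Suppose $\G=\BiCay(H,\emptyset,\emptyset,S)$ is connected, with $1\in S$ and $|S|\ge2$. For $X$ to be transitive on $2$-arcs, it is necessary and sufficient that
\begin{enumerate}
\item[(a)] $S^\alpha=S^{-1}$ for some $\alpha\in\Aut(H)$,
\item[(b)] the automorphisms of $H$ preserving $S\setminus\{1\}$ permute it transitively, and
\item[(c)] $S^\beta=s^{-1}S$ for some $\beta\in\Aut(H)$ and some $s\in S\setminus\{1\}$.
\end{enumerate}
If $|S|\ge3$, then $X$ is never transitive on $3$-arcs.
\end{theorem}

The normalisation $1\in S$ is a convention of \cite{CZFZ}. The bounds on $|S|$ are not stated there, but they exclude only $K_2$, which has no $2$-arcs, and the cycles, for which the last assertion is false. (If $H=\langle a\rangle\ne1$ and $S=\{1,a\}$, then $\G$ is a cycle and $X=\Aut(\G)$.)

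The proof in \cite{CZFZ} goes through the structure theorem for $X$ of Zhou and Feng \cite{ZF}, which in the bipartite case goes back to Lu \cite{Lu}. We need only the one calculation underlying that theorem, and we carry it out in Lemma~\ref{maps}. For $3$-arcs even that is unnecessary: it is enough to colour the edges by their $H$-orbits. This colouring is the familiar one that exhibits $\G$ as a regular cover of a dipole \cite{GT}.

The second theorem is the goal of the constructions in \cite{CZFZ}, and accounts for much of the work in that paper.

\begin{theorem}\label{three-types}
Every normal edge-transitive bi-Cayley graph is arc-transitive, half-arc-transitive or semisymmetric, and each of the three types contains infinitely many connected normal edge-transitive bi-Cayley graphs.
\end{theorem}

The difficulty is to show that the \emph{full} automorphism group is not too large, especially in the half-arc-transitive case. In \cite{CZFZ} this case depends on a normality theorem for bi-Cayley graphs over metacyclic $p$-groups. Its six-step proof uses normal $p$-complements, Schur multipliers and the classification of symmetric graphs of order $2p$. Feng and Wang \cite{FW} extended that theorem to bipartite graphs of any valency, using the classification of finite simple groups, and Lu and Wang \cite{LW} have recently obtained semisymmetric examples from a normality theorem over simple groups. An elementary route to infinitely many half-arc-transitive graphs was given by Conder and \v Zitnik \cite{CZ}, who list the $3$-arcs and $6$-cycles at a vertex of Bouwer's graphs \cite{Bouwer}.

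We choose graphs for which it suffices to compare the neighbourhoods of two vertices. Theorem~\ref{three-types} will follow from this explicit statement.

\begin{proposition}\label{explicit}
Let $k\ge3$ be odd, and let $p\equiv1$ mod $k$ be prime. Then there are connected normal edge-transitive bi-Cayley graphs $\G_C$, $\G_D$ and $\G_G$, of orders $2p$, $4p$ and $4p^2$ and valencies $k$, $2k$ and $4k$, which are respectively arc-transitive, semisymmetric and half-arc-transitive.
\end{proposition}

The graphs $\G_C$ are well known; see \cite{CO}. The graphs $\G_D$ are, in different coordinates, those of \cite[Proposition 6.4]{CZFZ} with $n$ prime. Proving semisymmetry by means of vertices with equal neighbourhoods is an idea of Folkman \cite{Folkman}, also used in \cite{MP,CZFZ}, but our coordinates remove the need for the analysis of blocks made in \cite{CZFZ}. The main new ingredient is $\G_G$, of which we know no earlier appearance. It places copies of $\G_D$ along one axis of a plane, and copies with the two parts exchanged along the other.

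The proofs below use no computation and no result from the papers just cited. We do not address the other theorems of \cite{CZFZ}, on particular valencies and classes of groups. In particular, our half-arc-transitive examples have valency at least $12$, while those in \cite{CZFZ} have valency $4$.

\section{Preliminaries}

\subsection{Definitions and notation}
Graphs are finite and simple, and $\G(v)$ denotes the neighbourhood of a vertex $v$. An \emph{$n$-arc} is a walk of length $n$ that never immediately retraces an edge, and an \emph{arc} is a $1$-arc. A regular edge-transitive graph is \emph{semisymmetric} if it is not vertex-transitive, and \emph{half-arc-transitive} if it is vertex-transitive but not arc-transitive.

From now on $\G=\BiCay(H,\emptyset,\emptyset,S)$. For $A\subseteq H$ we put $A_i=\{a_i:a\in A\}$, so that
\[
\G(h_0)=(Sh)_1\quad\text{and}\quad\G(h_1)=(S^{-1}h)_0 .
\]
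Two steps lead from $h_0$ to any vertex of $(S^{-1}Sh)_0$, and so $\G$ is connected whenever $S^{-1}S$ generates $H$.

Give the edge $\{h_0,(sh)_1\}$ the \emph{colour} $s$. Each vertex lies on exactly one edge of each colour. The colour classes are the orbits of $H$ on edges, and hence they are permuted by $X$.

\subsection{Automorphisms that normalise $H$}
In the following lemma we do not assume that $1\in S$.

\begin{lemma}\label{maps}
Let $g\in H$, and let $\alpha$ range over $\Aut(H)$.
\begin{enumerate}
\item[(i)] The elements of $X$ taking $(1_0,1_1)$ to $(1_0,g_1)$ are the maps $h_0\mapsto(h^\alpha)_0$, $h_1\mapsto(gh^\alpha)_1$ for which $S^\alpha=g^{-1}S$.
\item[(ii)] The elements of $X$ taking $(1_0,1_1)$ to $(1_1,1_0)$ are the maps $h_i\mapsto(h^\alpha)_{1-i}$ for which $S^\alpha=S^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(v,w)$ be the target pair. The set $S'=\{h\in H: w^h\in\G(v)\}$ is $g^{-1}S$ in (i) and $S^{-1}$ in (ii). Exactly one permutation of the vertices takes $(1_0,1_1)$ to $(v,w)$ and conjugates every $h\in H$ to $h^\alpha$, namely $h_0\mapsto v^{h^\alpha}$, $h_1\mapsto w^{h^\alpha}$. Now $h_0$ and $f_1$ are adjacent when $fh^{-1}\in S$, and their images are adjacent when $(fh^{-1})^\alpha\in S'$. So this permutation is an automorphism if and only if $S^\alpha=S'$.
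\end{proof}

\section{The action of the normaliser on $2$-arcs and $3$-arcs}

\begin{proof}[Proof of Theorem~\ref{two-arc}]
By Lemma~\ref{maps}, the three conditions say respectively that
\begin{enumerate}
\item[(a)] some element of $X$ reverses the arc $(1_0,1_1)$,
\item[(b)] the stabiliser in $X$ of this arc is transitive on $\G(1_0)\setminus\{1_1\}$, and
\item[(c)] the stabiliser $X_{1_0}$ moves $1_1$.
\end{enumerate}
All three hold if $X$ is transitive on $2$-arcs, and hence on arcs. Conversely, (b) and (c) make $X_{1_0}$ doubly transitive on $\G(1_0)$, and (a) makes $X$ transitive on vertices, so $X$ is transitive on $2$-arcs.

If $r,s,t\in S$ are distinct, then $\G$ has a $3$-arc coloured $(r,s,r)$ and another coloured $(r,s,t)$. As $X$ permutes the colours, these lie in different $X$-orbits.
\end{proof}

\section{Edge-transitive graphs over generalised dihedral groups}

In this section we prove Proposition~\ref{explicit}. Let $U$ be the subgroup of order $k$ in $\Z_p^*$, and let $\e$ and $\eta$ always denote signs $\pm1$. Since $k$ is odd, $U$ and $-U$ are disjoint. Also, for $x\in\Z_p$,
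\begin{equation}\label{rigid}
x+\e U=\eta U\quad\Longrightarrow\quad x=0\ \text{ and }\ \e=\eta .
\end{equation}
Indeed the sum of the elements of $U$ is unchanged on multiplication by any $u\in U$, so it is $0$. Summing over both sides therefore gives $kx=0$, whence $x=0$ and then $\e=\eta$.

\subsection{Three normal edge-transitive graphs}
Let $G=\Z_p^2\rtimes\{\pm1\}$, with multiplication $(z,\e)(z',\eta)=(z+\e z',\e\eta)$. We write its elements also as triples $(x,y,\e)$, and put $b=(0,0,-1)$. It contains the cyclic group $C=\{(x,0,1):x\in\Z_p\}$ and the dihedral group $D=\langle C,b\rangle$. Define $T=P\cup Q$, where
\[
P=\{(u,0,\e):u\in U,\ \e=\pm1\},\qquad Q=\{(0,\e u,\e):u\in U,\ \e=\pm1\},
\]
and for $H\in\{C,D,G\}$ let
\[
\G_H=\BiCay(H,\emptyset,\emptyset,T\cap H).
\]
Note that $T\cap D=P$. These graphs have the orders and valencies required in Proposition~\ref{explicit}.

\begin{lemma}\label{transitive}
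All three graphs are connected and normal edge-transitive. Moreover, $\G_C$ is arc-transitive and $\G_G$ is vertex-transitive.
\end{lemma}

\begin{proof}
For distinct $u,u'\in U$, the products $s^{-1}t$ with $s,t\in T\cap H$ include $(u'-u,0,1)$, also $b$ if $H\ne C$, and also $(0,u'-u,1)$ if $H=G$. This gives connectedness.

For edge-transitivity it suffices to show that $X$ is transitive on colours. Every invertible linear map of $\Z_p^2$ gives an automorphism of $G$ that leaves $\e$ unchanged. We use the scalars in $U$, and the maps
\[
\alpha:(x,y,\e)\mapsto(-x,y,\e)\quad\text{and}\quad\gamma:(x,y,\e)\mapsto(-y,-x,\e).
\]
The scalars and $\alpha$ preserve $C$ and $D$.

The scalars preserve $T$. So by Lemma~\ref{maps}(i), two colours in $P$ with the same sign lie in one orbit of $X_{1_0}$, and likewise for $Q$. Thus $X_{1_0}$ is transitive on the neighbours of $1_0$ in $\G_C$. Since $\alpha$ inverts $C$, Lemma~\ref{maps}(ii) now shows that $X$ is arc-transitive on $\G_C$.

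Next, the map $s\mapsto bs^\alpha$ takes $(x,y,\e)$ to $(x,-y,-\e)$, so it preserves $P$ and $Q$ and changes the sign. By Lemma~\ref{maps}(i) with $g=b$, it is induced on the colours of $\G_D$ and of $\G_G$ by an element of $X_{1_0}$. Hence $P$ lies in one orbit on colours, and so does $Q$. This deals with $\G_D$.

Finally, $(u,0,\e)^\gamma=(0,\e u,\e)^{-1}$ and $\gamma^2=1$, so $T^\gamma=T^{-1}$. By Lemma~\ref{maps}(ii), the map $h_i\mapsto(h^\gamma)_{1-i}$ lies in $X$ when $H=G$. It exchanges the two parts and takes colour $s$ to colour $(s^\gamma)^{-1}$, so it takes $P$ to $Q$. Thus $X$ is transitive on the vertices and the edges of $\G_G$.
\end{proof}

\subsection{The semisymmetric case}

\begin{lemma}\label{semisymmetric}
The graph $\G_D$ is not vertex-transitive.
\end{lemma}

\begin{proof}
Since $Pb=P$, the distinct vertices $1_0$ and $b_0$ have the same neighbourhood. Suppose that $g_1$ has the same neighbourhood as $1_1$, where $g=(x,0,\e)$. Then $P^{-1}g=P^{-1}$, so $gP=P$, which says that $x+\e U=U$. By \eqref{rigid}, $g=1$. Hence no automorphism takes $1_0$ to $1_1$.
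\end{proof}

\subsection{The half-arc-transitive case}

\begin{lemma}\label{half}
The graph $\G_G$ is not arc-transitive.
\end{lemma}

\begin{proof}
The common neighbours of $1_0$ and $g_0$ form the set $(T\cap Tg)_1$. We have $Pb=P$, while $Qb=\{(0,-\e u,\e):u\in U,\ \e=\pm1\}$ is disjoint from $T$. So $T\cap Tb=P$, which has $2k$ elements. We claim that $|T\cap Tg|<2k$ for all $g\notin\{1,b\}$.

By a \emph{cross with centre $(x,y)$} we mean a subset of $\Z_p^2$ of the form
\[
\bigl((x+U)\times\{y\}\bigr)\ \cup\ \bigl(\{x\}\times(y+\eta U)\bigr).
\]
A cross with centre $(0,0)$ and a cross with centre $(x,y)\ne(0,0)$ share fewer than $k$ points. For if $xy\ne0$, they can meet only at $(x,0)$ and $(0,y)$. If $xy=0$, they can meet only on the coordinate axis through both centres, and their intersections with that axis are sets of size $k$ which are distinct by \eqref{rigid}.

Now $T$ meets each of the two planes $\Z_p^2\times\{\e\}$ in a cross with centre $(0,0)$. If $g=(z,\eta)$ with $z\ne0$, then $Tg$ meets each plane in a cross with centre $\pm z$. The claim follows by adding over the two planes.

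Thus $b_0$ is the only vertex other than $1_0$ that shares at least $2k$ neighbours with $1_0$. Every automorphism fixing $1_0$ must therefore fix $b_0$, and preserve the set $P_1$ of their common neighbours. So it cannot take a neighbour of $1_0$ in $P_1$ to one in $Q_1$.
\end{proof}

Lemmas~\ref{transitive}, \ref{semisymmetric} and \ref{half} together prove Proposition~\ref{explicit}.

\section{Proof of Theorem~\ref{three-types}}

A normal edge-transitive bi-Cayley graph is regular and edge-transitive, so it has one of the three types by definition. To obtain infinitely many of each, we apply Proposition~\ref{explicit} with $k=3$, and need only arbitrarily large primes $p\equiv1$ mod $3$. Given $n\ge3$, put $m=n!$ and let $p$ be a prime divisor of $m^2+m+1$. Then $p>n$, and $m$ has order $3$ in $\Z_p^*$, as required. \qed

\end{document}
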